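\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\title{\textbf{All-Loop Ultraviolet Fixed Point for a Non-Hermitian PT Symmetric $ig\phi^3$ Theory in Six Dimensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a PT symmetric $ig\phi^3$ theory in exactly six dimensions, in which $\phi$ is a symmetric traceless tensor of both $O(N)$ and $O(M)$. The theory has a single coupling. Its one-loop $\beta$ function is of order $1/N+1/M$, while the two-loop term stays finite and has the opposite sign. The resulting ultraviolet stable fixed point is arbitrarily weakly coupled. Unlike the two-loop zero of the one-field theory, it persists at every loop order. For $N=\infty$ we prove that the skeleton equations for the full propagator and vertex converge, and that they have a non-trivial solution given by a convergent series in $1/M$.
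\end{abstract}

\section{Introduction}
Non-Hermitian theories that are invariant under parity combined with time reversal (PT) can have real spectra \cite{BB}. The simplest field theory of this kind has the interaction $ig\phi^3$. It describes the Yang-Lee edge \cite{Fisher} and is renormalizable in six dimensions, where it is infrared free at one loop \cite{BBM}. Dwivedi and Mandal \cite{DM} observed that its two-loop $\beta$ function has an ultraviolet (UV) stable zero at $g^2/(4\pi)^3=108/125$. Such a zero would make the theory asymptotically safe.

The $\beta$ function of cubic theories is now known at two \cite{MW}, three \cite{ABKM}, four \cite{Gracey}, five \cite{five} and six loops \cite{Schnetz}. The zero found in \cite{DM} lies at a coupling of order one, and it is absent at three and four loops. Gracey, Ryttov and Shrock \cite{GRS} searched for fixed points in exactly six dimensions. They found no robust one, either for a single field or for an $SU(N)$ multiplet. They also examined the bi-adjoint theory, whose one-loop coefficient vanishes identically \cite{biadj}. That theory has an infrared zero at three and four loops, but the zero rests on scheme dependent coefficients and no parameter makes it arbitrarily weak. To our knowledge, no cubic theory in six dimensions has been shown to have a parametrically controlled interacting fixed point.

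The purpose of this article is to give such a theory. We obtain two results.
\begin{enumerate}
\item The $O(N)\times O(M)$ theory defined below has a UV stable fixed point at imaginary coupling, to all orders of perturbation theory, for large $N$ and $M$. The field has dimension $2-\frac{24}{5}(\frac1N+\frac1M)+\dots$ there.
\item For $N=\infty$ and every sufficiently large $M$, the sum over all loop orders in the conformal skeleton equations converges, and the equations have an exact non-trivial solution.
\end{enumerate}
Controlling a two-loop zero by a small one-loop coefficient is the idea of Caswell and of Banks and Zaks \cite{BZ}. Litim and Sannino \cite{LS} used it for UV fixed points in four dimensions. Our cancellation is a slightly detuned version of the one that Gracey found in the bi-adjoint theory \cite{biadj}. The second result uses the convergence of planar expansions \cite{tH} and the multiscale method for bounding graphs \cite{FMRS}. It gives an affirmative example for the question, raised in \cite{LLR}, of whether the skeleton equations can converge.

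The plan of the paper is as follows. Section 2 defines the theory. Sections 3 and 4 contain the one-loop and two-loop calculations. Section 5 treats the fixed point at arbitrary loop order, and Section 6 sums all orders for $N=\infty$. Section 7 concludes.

\section{Theory of $O(N)\times O(M)$ cubic fields}
Let $e_a$ be an orthonormal basis of the real symmetric traceless $N\times N$ matrices, with $N\ge3$. Then
\begin{equation}\label{compl}
(e_a)_{ij}(e_a)_{kl}=\tfrac12\delta_{ik}\delta_{jl}+\tfrac12\delta_{il}\delta_{jk}-\tfrac1N\delta_{ij}\delta_{kl}.
\end{equation}
The tensor $d^{(N)}_{abc}=\tr(e_ae_be_c)$ is totally symmetric; it defines the cubic model of \cite{PL}. We take a pseudoscalar field $\phi_I$ with a double index $I=(a,\alpha)$ and the Euclidean Lagrangian
\begin{equation}\label{L}
\mathcal L=\tfrac12(\partial\phi_I)^2+\tfrac12m^2\phi_I^2+\frac{ig}{6}D_{IJK}\phi_I\phi_J\phi_K,
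\qquad D_{IJK}=d^{(N)}_{abc}\,d^{(M)}_{\alpha\beta\gamma}.
\end{equation}
It is PT symmetric for real $g$. Fixed points refer to $m=0$.

All $O(N)$ invariants are built by contracting indices. On symmetric traceless matrices there is therefore no invariant linear form, one invariant bilinear form, and one invariant trilinear form. The same holds for the product group. Hence there are no tadpoles, every self energy graph is proportional to $\delta_{IJ}$, and every vertex graph is proportional to $D_{IJK}$. The theory is renormalizable with the single coupling $g$. Double trace quartic terms have dimension eight and are not needed as counterterms.

We define
\begin{equation}
D_{IKL}D_{JKL}=T_2\,\delta_{IJ},\qquad u=\frac{T_2g^2}{(4\pi)^3},\qquad
x=\frac1N,\quad y=\frac1M,\quad \sigma=x+y .
\end{equation}
The index contraction of a one-particle irreducible $L$-loop graph $\cG$ with two or three legs is $T_2^Lt_\cG$ times $\delta$ or $D$. Both factors split over the two groups:
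\[
T_2=T_2(N)\,T_2(M),\qquad t_\cG=t_\cG(N)\,t_\cG(M).
\]
Let $\overline\cG$ be the closed cubic graph obtained by joining the two legs, or by attaching the three legs to one new vertex. Throughout, $C$ denotes an absolute constant whose value may change. We shall need the following property.

\medskip\noindent
\textbf{(P)} \emph{The factor $t_\cG(N)$ is a rational function of $x$. For complex $|x|\le\frac1{10}$ it is analytic and $|t_\cG(N)|\le C^L$. It vanishes at $x=0$ unless $\overline\cG$ is planar.}
\medskip

To prove this, let $\overline\cG$ have $n\le2L+2$ vertices. Its value is $t_\cG(N)$ times
\begin{equation}\label{den}
T_2(N)^{n/2}\,\tfrac12(N+2)(N-1).
\end{equation}
Insert \eqref{compl} on each of its $3n/2$ lines. This gives $3^{3n/2}$ terms. In a term where the last part of \eqref{compl} is chosen on $r$ lines, those lines are deleted. The term has modulus at most $|N|^{F-r}$, where $F$ is the number of faces of the remaining ribbon graph. If that graph has $c$ components, Euler's formula gives
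\[
F-r\le n/2+2c-2r .
\]
Since $\overline\cG$ has no bridge, $c\le\max(1,r)$. Thus $F-r\le n/2+2$, with equality only if $r=0$ and the ribbon graph is a sphere. By \eqref{T23} below, \eqref{den} equals
\[
2^{-n-1}N^{n/2+2}\,[(1+4x)(1-2x)]^{n/2}(1+2x)(1-x).
\]
Division proves (P).

We write the $\beta$ function in minimal subtraction as
\begin{equation}\label{beta}
\beta(u)=\mu\frac{du}{d\mu}=2u^2B(u),\qquad B(u)=b_1-b_2u+b_3u^2-\cdots .
\end{equation}
The momentum integrals do not depend on the indices. So each $b_n$ is a polynomial in finitely many $t_\cG$, with coefficients independent of $N$ and $M$. The known results \cite{ABKM,Gracey} read, in our normalization,
\begin{align}
b_1&=t_3-\tfrac14,\qquad\qquad b_2=\tfrac1{144}\left(11-66t_3+108t_3^2+72t_5\right),\label{b12}\\
b_3&=\tfrac1{20736}\left(-821+6078t_3-12564t_3^2-11664t_3^3\right)+t_{71}+\text{non-planar terms},\label{b3}\\
\Delta_\phi&=2-\frac u{12}+\frac{24t_3-11}{432}u^2+O(u^3),\label{dphi}\\
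\Delta_{\phi^2}&=4+\frac{5u}6-\frac{96t_3+1}{108}u^2+O(u^3).\label{dphi2}
\end{align}
Here $t_3$, $t_5$ and $t_{71}$ belong to the vertex graphs whose closures are the tetrahedron, the non-planar graph $K_{3,3}$ and the cube. For one field all $t_\cG=1$, which gives the values $b_1=\frac34$ and $b_2=\frac{125}{144}$ of \cite{DM}.

\section{One loop calculation}
Let $A=\mathrm{diag}(a_1,\dots,a_N)$ be traceless, and put $p_k=\sum_ia_i^k$. The matrix $(d_A)_{bc}=A_ad_{abc}$ maps $Y$ to the traceless part of $\frac12(AY+YA)$. On the normalized off-diagonal symmetric matrix $E_{ij}$ it has the eigenvalue $h_{ij}=\frac12(a_i+a_j)$. On diagonal matrices it acts as
\[
Q_{ij}=a_i\delta_{ij}-(a_i+a_j)/N .
\]
Using $p_1=0$ we find
\begin{align*}
\sum_{i<j}h_{ij}^2&=\frac{N-2}4\,p_2,& \tr Q^2&=\Big(1-\frac2N\Big)p_2,\\
\sum_{i<j}h_{ij}^3&=\frac{N-4}8\,p_3,& \tr Q^3&=\Big(1-\frac3N\Big)p_3.
\end{align*}
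Contracting the bubble and the triangle with $A$ on every leg gives $\tr d_A^2=T_2(N)\,p_2$ and $\tr d_A^3=T_2(N)\,t_3(N)\,p_3$. Therefore
\begin{equation}\label{T23}
T_2(N)=\frac{(N+4)(N-2)}{4N},\qquad t_3(N)=\frac12+\frac{N-8}{(N+4)(N-2)} .
\end{equation}
Each group contributes a factor close to $\frac12$ to $t_3$. The vertex and wave function corrections in $b_1$ thus nearly cancel:
\begin{equation}\label{b1}
b_1=t_3(N)\,t_3(M)-\tfrac14=\tfrac12\sigma-5(x^2+y^2)+xy+O(\sigma^3).
\end{equation}
In particular $b_1>0$ whenever $N,M>8$, so the theory is infrared free.

\section{Two loop calculation}
The only new factor at two loops is $t_5$. It is given by
\[
T_2(N)^2\,t_5(N)\,p_3=d_{abc}\,(d_A)_{aa'}(d_A)_{bb'}(d_A)_{cc'}\,d_{a'b'c'} .
\]
For diagonal $Y,Y',Y''$ and distinct $i,j,k$, the non-zero components of $d$ are
\[
d(E_{ij},E_{jk},E_{ki})=2^{-3/2},\quad d(E_{ij},E_{ij},Y)=\tfrac12(Y_i+Y_j),\quad d(Y,Y',Y'')=\sum_iY_iY_i'Y_i''.
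\]
They contribute, respectively,
\begin{align*}
\tfrac18\sum_{i,j,k\ \mathrm{distinct}}h_{ij}h_{jk}h_{ki}&=\frac{8-3N}{32}\,p_3,\\
\tfrac34\sum_{i<j}h_{ij}^2\,(Q_{ii}+Q_{jj}+2Q_{ij})&=\frac{3(N-4)^2}{16N}\,p_3,\\
\sum_{i,j}Q_{ij}^3&=\Big(1-\frac6N+\frac{10}{N^2}\Big)p_3 .
\end{align*}
Adding these we get
\begin{equation}
t_5(N)=\frac{(N-4)(3N^2+4N-80)}{2(N+4)^2(N-2)^2}.
\end{equation}
As a check, for $N=4$ the representation is the bi-adjoint of $SU(2)$. Our formulas then give $t_3(4)=\frac14$ and $t_5(4)=0$, in agreement with \cite{biadj}.

We have $t_5(N)\ge0$ for all integers $N\ge3$, and $144\,b_2=108(t_3-\frac{11}{36})^2+\frac{11}{12}+72t_5$. So $b_2$ is always positive. The essential point is that it does not vanish together with $b_1$:
\begin{equation}\label{b2}
b_2=\frac5{576}-\frac\sigma{24}+O(\sigma^2).
\end{equation}

\section{Calculation of the fixed point to all loop orders}
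Let $B_L(u;x,y)$ be the truncation of $B$ at $L\ge2$ loops. By (P) it is analytic in $(u,x,y)$ near the origin. By \eqref{b1} and \eqref{b2}, for every $L$,
\[
B_L(0;0,0)=0,\qquad \partial_uB_L(0;0,0)=-\tfrac5{576}\ne0 .
\]
The implicit function theorem gives a unique zero $u_*^{(L)}(x,y)$ near the origin. It is analytic in $(x,y)$ and equals $\frac{288}5\sigma+O(\sigma^2)$, so it is positive for large $N$ and $M$.

Since $B_{L+1}-B_L=O(u^L)$, we have $u_*^{(L+1)}-u_*^{(L)}=O(\sigma^L)$. The Taylor coefficients of degree less than $L$ are therefore never changed by higher loops.

Near the origin $\partial_uB_L<0$, so $\beta>0$ for $0<u<u_*^{(L)}$. A trajectory in this interval exists for all $\mu$. It tends to $0$ as $\mu\to0$ and to $u_*^{(L)}$ as $\mu\to\infty$. The slope at the fixed point is $\omega=2u_*^2\,\partial_uB_L<0$. A change of scheme $u\to u+O(u^2)$ with coefficients analytic in $x,y$ preserves $b_1$, $b_2$ and analyticity, so it preserves the whole argument.

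For the second order terms we need $b_3$ at $x=y=0$. The cube has exactly one embedding in the sphere. The counting of Section 2 then gives $t_{71}(\infty)=2^{-12}\cdot2^9=\frac18$ for each group. From \eqref{b3} and (P), $b_3=\frac{55}{20736}+O(\sigma)$, which agrees with the large $N$ bi-adjoint value in \cite{GRS}. We insert this into
\[
u_*=\frac{b_1}{b_2}+\frac{b_3b_1^2}{b_2^3}+O(\sigma^3)
\]
and use \eqref{dphi} and \eqref{dphi2}.

\medskip\noindent
\textbf{Result 1.} \emph{For every $L\ge2$ there are $\bar u_L>0$ and $N_L$ such that, for $N,M\ge N_L$, the $L$-loop $\beta$ function of \eqref{L} has exactly one zero in $(0,\bar u_L)$. This zero is simple and UV stable, and the flow connects it to the Gaussian fixed point in the infrared. Its expansion in $1/N$ and $1/M$ is well defined to all orders and begins}
\begin{align}
u_*&=\frac{288}5\sigma+\frac{17856}{25}\sigma^2+\frac{6336}{5}xy+O(\sigma^3),\\
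\Delta_\phi&=2-\frac{24}5\sigma-\frac{2448}{25}\sigma^2-\frac{528}5xy+O(\sigma^3),\label{Dres}\\
\Delta_{\phi^2}&=4+48\sigma-\frac{864}5\sigma^2+1056\,xy+O(\sigma^3),\\
\omega&=-\frac{288}5\sigma^2+O(\sigma^3).
\end{align}

For $N=M=1000$, for example, the second order terms change $u_*$ by less than $4\%$.

\section{Summation of all loop orders for $N=\infty$}
Result 1 does not say that its series converge. At $N=\infty$ only planar graphs survive, while $y=1/M$ remains as a small parameter. We use this to sum all orders at the fixed point.

\subsection{Equations for the propagator and the vertex}
At a conformal fixed point with $\Delta_\phi=2+\gamma$, the full propagator is $G(p)=|p|^{-2+2\gamma}$. The full vertex is $ig_*D_{IJK}V$, where $V$ is the conformal three-point function in momentum space \cite{BMS}:
\begin{equation}\label{V}
V(p_1,p_2,p_3)=-\frac1{3\gamma\,\mathcal I(3\gamma)}\int_0^\infty d\tau\;\tau^{3\gamma}\,\partial_\tau\prod_{j=1}^3f(|p_j|\tau).
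\end{equation}
Here $\nu=1-\gamma$, $f(z)=2^{1-\nu}z^\nu K_\nu(z)/\Gamma(\nu)$, and
\begin{equation}
\mathcal I(z)=\int_0^\infty\tau^{z-1}f(\tau)^2d\tau
=\frac{2^{z-1}\,\Gamma(\frac z2)\,\Gamma(\frac z2+\nu)^2\,\Gamma(\frac z2+2\nu)}{\Gamma(\nu)^2\,\Gamma(z+2\nu)},
\end{equation}
continued analytically in $z$. We have integrated by parts once, so that \eqref{V} is valid for both signs of $\gamma$. The normalization is $V(0,k,-k)=|k|^{-3\gamma}$, and $V=1$ at $\gamma=0$.

The function $f$ contains the non-analytic term $-(z/2)^{2\nu}\,\Gamma(1-\nu)/\Gamma(1+\nu)$. Hence, as $q\to0$, the leading non-analytic term of $V(q,k,-k-q)$ is $c(\gamma)\,|q|^{2-2\gamma}|k|^{-2-\gamma}$, with
\begin{align}
c(\gamma)&=-\frac{\Gamma(\gamma)\,\mathcal I(2+\gamma)}{4^\nu\,\Gamma(2-\gamma)\,\mathcal I(3\gamma)}
=-\frac{\Gamma(\gamma)\Gamma(2+\gamma)\Gamma(2-\frac\gamma2)\Gamma(3-\frac{3\gamma}2)}
{\Gamma(\frac{3\gamma}2)\Gamma(1+\frac\gamma2)\Gamma(2-\gamma)\Gamma(4-\gamma)}\notag\\
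&=-\frac12\Big(1+\frac{13}{12}\gamma-\frac{19}{72}\gamma^2+\cdots\Big).\label{c}
\end{align}

The unknowns are $\gamma$ and $\lambda=T_2g_*^2/(4\pi)^3$. They are fixed by the Schwinger-Dyson equations in the conformal form of Migdal and Polyakov \cite{MP,MT,Mack}. In this form the bare terms are absent and graphs are defined by analytic continuation. We now write these standard equations in our normalization.

A vertex graph $\cG$ is a \emph{skeleton} if it has no self energy subgraph and no proper vertex subgraph. In terms of its closure this means:

\medskip\noindent
\textbf{(S)} \emph{If the vertices of $\overline\cG$ are split into two sets, each with at least two elements, then at least four lines join the two sets.}
\medskip

Give the legs of $\cG$ the momenta $p,-p,0$. Let $v_p$ be the closing vertex and $v_k$ the vertex that carries the zero momentum leg. Deleting both leaves a connected four-leg graph $H$. Its legs carry $\pm p$ (towards $v_p$) and $\pm k$ (towards $v_k$). Let $\cK_H(p,k)$ be its amplitude, with $G$ on the lines and $V$ at the vertices. For $|p|=1$ define
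\begin{equation}\label{kappa}
\kappa_\cG(s)=(4\pi)^{3L}\!\int\!\frac{d^6k}{(2\pi)^6}\,\cK_H(p,k)\,|k|^{4\gamma-4-s},\qquad
\kappa(s)=\sum_\cG(-\lambda)^LS_\cG\,t_\cG\,\kappa_\cG(s).
\end{equation}
The sum runs over skeletons with labelled legs, and $S_\cG\le1$ is the symmetry factor. Thus $\kappa(s)$ is the eigenvalue of the Bethe-Salpeter operator $\frac12\cK G^2$ on $|k|^{-s}$, in the channel where two fields combine into the representation of $\phi$.

The vertex equation says that the full vertex is the sum of all skeletons. By conformal covariance each skeleton is a multiple of $V$, so it suffices to impose this with one momentum zero:
\begin{equation}\label{E1}
\kappa(3\gamma)=1 .
\end{equation}

We use the propagator equation in the form of \cite{Mack}. The equation of motion makes $D_{IJK}\phi_J\phi_K$ a descendant of $\phi_I$. The shadow dimension $6-\Delta_\phi$ must then cancel from the four-point function. At zero total momentum and $|p|\ll|k|$, that dimension corresponds to the power $|p|^{-3\gamma}|k|^{-2-\gamma}$.

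The one-particle exchange $-T_2g_*^2\,VGV$ contains this power with coefficient $-(4\pi)^3\lambda c(\gamma)$. The rest of the four-point function is the sum of Bethe-Salpeter ladders. By Mellin inversion of \eqref{kappa}, its angular average is
\[
2(4\pi)^3\int\frac{ds}{2\pi i}\,\frac{\kappa(s)}{1-\kappa(s)}\,|p|^{-s}|k|^{s-2-4\gamma}.
\]
The pole at $s=3\gamma$ gives the same power with coefficient $-2(4\pi)^3/\kappa'(3\gamma)$. The cancellation therefore reads
\begin{equation}\label{E2}
\lambda\,c(\gamma)\,\kappa'(3\gamma)=-2 .
\end{equation}
We take \eqref{E1} and \eqref{E2} as the definition of the fixed point at $N=\infty$. It remains to prove that they make sense and have a solution.

\subsection{Bound on the skeleton diagrams}
Let $\gamma$ be complex with $|\gamma|\le\frac1{10}$. Put $\gamma'=\operatorname{Re}\gamma$ and $\Delta=2+\gamma'$, so that $1.9\le\Delta\le2.1$.

The functions $f'(z)$ and $(zf')'=zf+2\nu f'$ are $O(z^{3/4})$ at small $z$. They and $f$ decay exponentially at large $z$. Also $3\gamma\,\mathcal I(3\gamma)$ is analytic and has no zero. So $V$ is analytic in $\gamma$, and by homogeneity
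\begin{equation}\label{Vb}
|V|\le CP^{-3\gamma'},\qquad|\nabla V|\le CP^{-3\gamma'-1},\qquad P=\max_j|p_j| .
\end{equation}
We shall show that for $L\ge2$, $|k|=1$ and $|p|\le1$,
\begin{equation}\label{Kb}
|\cK_H(p,k)|\le C^L,\qquad|\cK_H(p,k)-\cK_H(0,k)|\le C^L|p| .
\end{equation}

\emph{Step 1: subgraphs.} The graph $H$ has $2L$ vertices and $3L-2$ lines. No vertex of $H$ has two external legs, since together with $v_p$ and $v_k$ it would violate (S).

For a connected subgraph $X\subset H$ with $n_X$ vertices and $l_X\ge1$ lines, let $E(X)=3n_X-2l_X$ be its number of legs. By (S), $E(X)\ge4$.

If $X\ne H$ contains both vertices with a $k$ leg, then $E(X)\ge5$. Indeed, if $X$ contains all vertices of $H$, it misses a line and $E(X)\ge6$. Otherwise apply (S) to the vertices of $X$ together with $v_k$. At most $E(X)-2+1$ lines leave this set, so $E(X)-1\ge4$.

\emph{Step 2: scales.} Let $k_e$ be the momentum of the line $e$. Split the integral into regions $2^{j_e-1}<|k_e|\le2^{j_e}$ with $j_e\in\mathbb Z$. Let $j_-$ and $j_+$ be the least and greatest $j_e$. For a vertex $v$, let $j_v$ be the greatest $j_e$ among its internal lines, and let $\delta_v$ be the difference between the greatest and the least.

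By momentum conservation, $P$ at $v$ is comparable to $2^{j_v}$. Moreover $j_v\ge-1$ at the two vertices with a $k$ leg.

Let $H_j$ consist of the lines with $j_e\ge j$ and their endpoints. Build a spanning tree $\mathcal T$ of $H$ by taking lines in order of decreasing $j_e$ whenever they close no loop. Then $\mathcal T$ spans every component of every $H_j$. Use the lines outside $\mathcal T$ as loop momenta. The absolute integral over the region is at most $C^L2^w$, where
\[
w=(2\gamma'-2)\sum_ej_e-3\gamma'\sum_vj_v+6\sum_{e\notin\mathcal T}j_e .
\]
Now write each integer $j_e$ as $\sum_{j\ge1}1[j_e\ge j]-\sum_{j\le0}1[j_e<j]$, and likewise each $j_v$. A component $X$ of $H_j$ contributes
\[
(2\gamma'-2)l_X-3\gamma'n_X+6(l_X-n_X+1)=6-\Delta E(X).
\]
Let $H_j$ have $m_j$ components with $E_j$ legs in total. Then
\begin{equation}
w=\sum_{j\ge1}\Omega_j+\sum_{j_-<j\le0}(\Omega_j-\Omega),\qquad\Omega_j=6m_j-\Delta E_j,\quad\Omega=6-4\Delta .
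\end{equation}

\emph{Step 3: decay.} Since $E_j\ge4m_j$, for all $j$ we have
\[
\Omega_j\le-(\Delta-\tfrac32)E_j\le-0.4\,E_j .
\]
This handles $j\ge1$. It also handles $j=0$, up to the bounded constant $-\Omega$.

For $j_-<j\le-1$, the subgraph $H_j$ differs from $H$ and contains both vertices with a $k$ leg. If $m_j=1$, then $E_j\ge5$ by Step 1, and $\Omega_j-\Omega=-\Delta(E_j-4)$. If $m_j\ge2$, then $E_j\ge8$, and $\Omega_j-\Omega\le-(\Delta-\frac32)(E_j-4)$. In both cases
\[
\Omega_j-\Omega\le-1-E_j/20 .
\]
The terms $-1$ absorb one inverse power of the smallest momentum, so
\[
(1+2^{-j_-})\,2^w\le C\,2^{-\Sigma/20},\qquad\Sigma=\sum_{j>\min(j_-,0)}E_j .
\]
For $\delta_v$ of these values of $j$, the vertex $v$ lies in $H_j$ while one of its internal lines does not. Hence $\Sigma\ge\sum_v\delta_v$. Also $\Sigma\ge j_+$. We conclude that
\begin{equation}\label{decay}
(1+2^{-j_-})\,2^w\le C\,2^{-(j_++\sum_v\delta_v)/40}.
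\end{equation}

\emph{Step 4: sum over scales.} Choose a line of scale $j_+$, in at most $3L$ ways, and sum over $j_+\ge-1$. Then visit the other lines one at a time, each through a vertex that it shares with an earlier line. Each vertex is used at most twice. So each new line costs at most $\sum_{r\in\mathbb Z}2^{-|r|/80}$, and the sum of \eqref{decay} over all regions is at most $C^L$.

This proves the first bound in \eqref{Kb}. The estimate is uniform in $\gamma$, so $\cK_H$ is analytic in $\gamma$. For the second bound, route $p$ along a path in $H$ and differentiate the integrand. By \eqref{Vb} this gives at most $CL$ terms, each with an extra factor at most $C2^{-j_-}$. These are covered by \eqref{decay}. Integrating along the segment from $0$ to $p$ completes the proof of \eqref{Kb}.

\medskip
Exchanging $v_p$ and $v_k$ gives the first bound in \eqref{Kb} also for $|k|\le|p|=1$. Let $\overline\cK_H(|p|,|k|)$ be the angular average, which is homogeneous of degree $-2-4\gamma$. Splitting \eqref{kappa} at $|k|=1$ gives
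\begin{multline}\label{split}
\frac{\kappa_\cG(s)}{(4\pi)^{3L-3}}=\frac{\overline\cK_H(0,1)}s+\int_0^1dr\,r^{1+4\gamma-s}\,\overline\cK_H(1,r)\\
+\int_0^1dr\,r^{s-1}\left[\overline\cK_H(r,1)-\overline\cK_H(0,1)\right].
\end{multline}
This formula supplies the analytic continuation to $\operatorname{Re}s\le0$. It shows that
\begin{equation}\label{Rb}
R_\cG(s,\gamma):=s\,\kappa_\cG(s)\ \text{ is analytic and }\ |R_\cG|\le C^L\quad\text{for }|s|\le\tfrac12,\ |\gamma|\le\tfrac1{10}.
\end{equation}
The same holds for the triangle, $L=1$. There $\cK_H=V^2G(p-k)$ is Lipschitz in $p$ for $|p|\le|k|/2$, and its singularity at $p=k$ is integrable over the angles.

\subsection{Solution of the equations}
At $N=\infty$, property (P) removes every non-planar $\overline\cG$ and bounds the remaining $t_\cG$ by $C^L$. There are at most $12^{\,l}$ rooted planar maps with $l$ edges \cite{Tutte}, so at most $C^L$ skeletons contribute at order $L$. By \eqref{Rb}, the series
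\begin{equation}
R(s,\gamma,\lambda,y):=-\frac{s\,\kappa(s)}\lambda=\sum_\cG(-\lambda)^{L-1}S_\cG\,t_\cG\,R_\cG(s,\gamma)
\end{equation}
converges absolutely in a fixed polydisc around the origin, and it is analytic there in all four variables.

For $\lambda,\gamma\ne0$, equation \eqref{E1} gives $\kappa'(3\gamma)=-(1+\lambda\,\partial_sR)/(3\gamma)$. So \eqref{E1} and \eqref{E2} are together equivalent to
\begin{equation}\label{F}
F_1:=3\gamma+\lambda R=0,\qquad F_2:=R+\tfrac12c(\gamma)\,(1+\lambda\,\partial_sR)=0,\qquad\text{at }s=3\gamma .
\end{equation}

We need $R$ only to first order. The only two-loop skeleton is non-planar, so $R=t_3R_\triangle+O(\lambda^2)$, where $\triangle$ is the triangle and $t_3=\frac14+\frac y2+O(y^2)$. By \eqref{split} and the normalization of $V$, we have $R_\triangle(0,\gamma)=1$ for all $\gamma$. At $\gamma=0$ the integral is elementary:
\[
R_\triangle(s,0)=s\int\frac{d^6k}{\pi^3}\,\frac1{|p-k|^2\,|k|^{4+s}}
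=\frac1{(1+\frac s2)(1-\frac s2)(1-\frac s4)}=1+\frac s4+\cdots .
\]
With \eqref{c}, and up to terms of second order in $(\gamma,\lambda,y)$,
\begin{equation}\label{lin}
F_1=3\gamma+\frac\lambda4,\qquad F_2=\frac y2-\frac\gamma{12}-\frac\lambda{64}.
\end{equation}
Both functions vanish at the origin, and their Jacobian with respect to $(\gamma,\lambda)$ is $-\frac5{192}\ne0$. The analytic implicit function theorem therefore applies. The solution is real for real $y$, because the equations have real coefficients.

\medskip\noindent
\textbf{Result 2.} \emph{Let $N=\infty$. There are a number $M_0$ and a neighbourhood of $(\gamma,\lambda)=(0,0)$ with the following properties for all $M\ge M_0$. The skeleton series $R$ converges absolutely in this neighbourhood. Equations \eqref{E1} and \eqref{E2} have exactly one solution there with $\gamma,\lambda\ne0$. It is given by convergent power series in $1/M$,}
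\begin{equation}
\lambda=\frac{288}{5M}+O(M^{-2})>0,\qquad\Delta_\phi=2-\frac{24}{5M}+O(M^{-2}).
\end{equation}

This calculation did not use the known $\beta$ function. Yet eliminating $\gamma$ from \eqref{lin} gives $\frac y2-\frac5{576}\lambda=0$, which reproduces both \eqref{b1} and \eqref{b2}.

The next order provides a further check, which is not needed for the proof. The $O(\gamma)$ part of $V$ is the one-loop triangle, and integration by parts gives $R_\triangle=1+\frac s4+\frac5{16}s^2-\frac52s\gamma+\cdots$. The cube adds $\lambda^2t_{71}$ to $R$, as its coefficient in \eqref{b3} shows. Then \eqref{F} gives $4t_3-1=-\frac5{12}\gamma-\frac{95}{36}\gamma^2+\cdots$. Hence $\gamma=-\frac{24}5y-\frac{2448}{25}y^2+\cdots$, in agreement with the three-loop result \eqref{Dres}.

\subsection{Comparison with real coupling}
Replace the real symmetric matrices by Hermitian traceless ones, with $d_{abc}=\operatorname{Re}\tr(e_ae_be_c)$. The symmetry of each factor is a special unitary group extended by transposition, which again allows only one cubic coupling. The completeness relation becomes $\delta_{il}\delta_{jk}-\delta_{ij}\delta_{kl}/N$, and the same counting of faces proves (P). Now $t_3(N)=(N^2-12)/(2N^2-8)$ \cite{Gracey}, so $b_1=-2(x^2+y^2)+\cdots$, while $b_2$ again tends to $\frac5{576}$.

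The proofs of both results apply unchanged, except that $u_*$ and $\lambda$ are negative. The cubic coupling is then real. The fixed point is again UV stable, with
\[
\Delta_\phi=2+\frac{96}5\Big(\frac1{N^2}+\frac1{M^2}\Big)+\cdots .
\]
In this version the potential is unbounded below.

\section{Conclusion}
We have shown that the UV fixed point suggested by the two-loop calculation of \cite{DM} is realized under full perturbative control in a PT symmetric $ig\phi^3$ theory with $O(N)\times O(M)$ symmetry. The theory is free at low energy and approaches an interacting fixed point at high energy, in exactly six dimensions. The fixed point persists at every loop order. For $N=\infty$ the sum of all orders converges and gives an exact solution of the equations for the propagator and the vertex.

At finite $N$ our statement holds order by order, and we have not constructed the functional integral. Stability refers to couplings that preserve the symmetry. We have checked that Results 1 and 2 agree through $1/M^2$; agreement beyond that order is expected from conformal invariance of the perturbative fixed point, but is not proved here. The one-field theory has no small parameter, and our results give no support to its two-loop zero.

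\end{document}
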